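# The maximum of $H(f(X))$ to within $\varepsilon/m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Gargano and Vaccaro determined the maximum entropy of an $m$-valued function of a random variable to within $0.0861$ bits. We determine it to within $\varepsilon/m$ bits in polynomial time, for every fixed $\varepsilon>0$. The exponent of $m$ is optimal unless P = NP. We also give a linear-programming formula accurate to $O(1/m)$, and an explicit bound accurate to $0.0296$ bits. The method also improves the best known polynomial-time guarantee for $\ell_q$ load balancing.

## 1. Previous work and new results

Let $X$ have distribution $p_1\ge\dots\ge p_n>0$, and let $2\le m<n$. Put $\eta(x)=-x\log x$, with logarithms in base 2, and
$$M=\max\{H(f(X)) : f\text{ takes } m\text{ values}\}.$$
We view $f$ as a partition of the atoms into $m$ classes. Empty classes may be allowed, since splitting a class never decreases entropy. In algorithmic statements $p$ is rational and $|I|$ is the input length.

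Let $h\ge0$ be the least index with
$$p_{h+1}\le\lambda:=\frac{p_{h+1}+\dots+p_n}{m-h},$$
and put $k=m-h$. The first $h$ atoms are *heavy* and the others are *light*. Each removal of a heavy atom lowers this average. Hence heavy atoms exceed $\lambda$, and $\lambda\le1/m$. Let $R_m(p)=(p_1,\dots,p_h,\lambda,\dots,\lambda)$, with $m$ components.

### Previous work

The main theorem of [1], unchanged in its journal version, determines $\min_f H(f(X))$ exactly and proves
$$H(R_m(p))-\alpha\le M\le H(R_m(p)),\qquad \alpha=1-\frac{1+\ln\ln2}{\ln2}\approx0.0861 .$$
For uniform $p$ with $n/m\to2\ln2$, the gap $H(R_m(p))-M$ tends to $\alpha$. A smaller constant therefore requires a different upper bound.

The stronger benchmark comes from scheduling. There one minimizes $\sum_iL_i^q$ over the loads $L_i$ of $m$ identical machines, and relative error $\zeta$ plays the role of additive entropy error $\Theta(\zeta)$. After the approximation schemes of [2, 3], the best results I know are those of Chen, Tao and Verschae [4]:

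- time $2^{\tilde O(\sqrt{1/\zeta})}+n^{O(1)}$ for all $m$;
- time polynomial in $n$ and $1/\zeta$ when $m=\Omega(\zeta^{-1}\log^2\zeta^{-1})$.

These give error $O(\log^2m/m)$ in polynomial time, whereas error $1/m$ takes time $2^{\tilde O(\sqrt m)}$. They leave open the complexity for $m=\Theta(\zeta^{-\theta})$ with $1/2<\theta\le1$. The additive schemes of [5, 6] treat min–max objectives and allow an error on every machine.

### New results

**Theorem 1.** Given $\varepsilon\in(0,1]$, a deterministic algorithm finds $f$ with
$$H(f(X))\ \ge\ M-\varepsilon\lambda\ \ge\ M-\frac{\varepsilon}{m}$$
in time $2^{O(\varepsilon^{-2}\log^{16}(2/\varepsilon))}|I|^{O(1)}$. In particular, error $1/(m(\log m)^{0.49})$ is achievable in polynomial time.

For the next theorem, let $S$ range over the sets of light atoms with $\lambda/2\le p(S)\le2\lambda$. Define
$$U=\sum_{j\le h}\eta(p_j)+\max\Big\{\sum_Sx_S\,\eta(p(S)):\ x\ge0,\ \sum_Sx_S=k,\ \sum_{S\ni j}x_S=1\ \ (j>h)\Big\}.$$

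**Theorem 2.** There is an absolute constant $C$ such that
$$U-C/m\le M\le U\le H(R_m(p)).$$

The proof shows that the configuration LP for smooth convex load balancing has *constant* additive integrality gap. For bin packing, the corresponding gap is $O(\log\mathrm{OPT})$ [8] and was recently shown to be unbounded [9, 10].

**Theorem 3.** For every fixed $\gamma>0$, finding $f$ with error at most $m^{-1-\gamma}$ is NP-hard. Under the Exponential Time Hypothesis (ETH), there is a constant $C'$ such that no polynomial-time algorithm achieves error $1/(m\log^{C'}m)$.

Under ETH, Theorems 1 and 3 thus determine the best polynomial-time error as $1/(m\log^{\Theta(1)}m)$. The exact power of the logarithm remains open.

**Corollary 4.** For fixed rational $q>1$, the minimum of $\sum_iL_i^q$ on $m$ identical machines can be approximated within a factor $1+\varepsilon/m$ in the time of Theorem 1.

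In the range left open in [4], this gives polynomial time at $\theta=1$ and a faster algorithm for every $\theta>3/4$.

The constants in Theorem 1 are large. As a practical complement, we adapt Chandra and Wong's analysis of the greedy rule [13].

**Theorem 5.** With $O(n\log n)$ arithmetic operations one can compute a function $f$ and an explicit distribution $W$ such that
$$H(W)-0.0296\le H(f(X))\le M\le H(W)\le H(R_m(p)).$$

### Method and credit

We encode each class as a binary code tree and solve a mixed-integer program in which only coarse counts of tree nodes are integral. An exchange argument shows that the optimal solution lies on monotone curves. At resolution $2^{-\ell}$ these meet about $2^\ell$ cells, so rounding disturbs about $2^\ell$ classes at that resolution. A potential along the curves cancels the first-order error, leaving about $4^{-\ell}$ per disturbed class. The errors are therefore summable over $\ell$, independently of $m$.

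Iterated rounding at coarsening resolutions goes back to Karmarkar and Karp [7]. Cancelling first-order terms, at a single resolution, is an idea of [4]. Pairwise-merge formulations appear in [11, 12], and relaxations with integral coarse counts appear in [5].

## 2. Reduction to load balancing

A *smoothing* changes two classes so that their total mass is preserved and both new masses lie strictly between the old ones. It strictly decreases the sum of any strictly convex function of the masses. Moving an atom to a lightest class therefore shows that, in an optimal partition for such a cost,
$$\text{(mass of a class)}-\text{(mass of any atom in it)}\le\text{(minimum class mass)}.\tag{1}$$

The following lemma is standard [2].

**Lemma 6.** In an optimal partition, heavy atoms are singletons and the other $k$ classes have masses in $[\lambda/2,2\lambda]$.

*Proof.* At least $k$ classes contain no heavy atom, so the minimum mass is at most $\lambda$. By (1), heavy atoms are singletons and the other classes have mass at most $2\lambda$. Their mean mass is $\lambda$. If their masses are not all equal, one exceeds $\lambda$, and that class has at least two atoms. Applying (1) to its smallest atom shows that the minimum mass exceeds $\lambda/2$. ∎

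Fix a strictly convex differentiable function $\varphi:[0,\infty)\to\mathbb R$ such that:

- $\varphi'$ is Lipschitz on bounded intervals;
- $\varphi(x)-cx^2$ is convex on $[0,1]$ for some $c\in(0,1]$;
- $\varphi$ and $\varphi'$ can be evaluated to any precision in polynomial time.

Implied constants below depend only on $\varphi$.

**Proposition 7.** Let items have sizes $a_1,\dots,a_n\in(0,1/4]$ with $\sum_j a_j\le k/4$. Let $\mathrm{OPT}$ be the minimum of $\sum_{i=1}^k\varphi(L_i)$ over partitions into $k$ bins with loads $L_i$.

(a) Let $b\ge0$ be an integer, $K=2^b$ and $\beta=b+1$. A partition of cost at most $\mathrm{OPT}+O(\beta^5/K)$ can be found in time $2^{O(K^2\beta^6)}(|I|+k)^{O(1)}$.

(b) Suppose weights $x_S\ge0$ on sets with $a(S)\le1/2$ satisfy $\sum_Sx_S=k$ and $\sum_{S\ni j}x_S=1$ for all $j$. Then $\mathrm{OPT}\le\sum_Sx_S\varphi(a(S))+O(1)$.

**Proof of Theorems 1 and 2 from Proposition 7.** Give light atom $j$ the size $a_j=p_j/(4\lambda)$. If the heavy atoms are singletons and the light classes have loads $L_i$, then
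$$H(f(X))=H_0-\frac{4\lambda}{\ln2}\sum_{i=1}^kL_i\ln L_i,\qquad H_0=\sum_{j\le h}\eta(p_j)-k\lambda\log(4\lambda).\tag{2}$$
Take
$$\varphi(x)=\begin{cases}8x^2-x-x\ln8,&x\le1/8,\\ x\ln x,&x\ge1/8.\end{cases}$$
This function satisfies our assumptions. Since $\ln(8x)\le8x-1$, we have $\varphi(x)\ge x\ln x$ everywhere. By Lemma 6, equality holds at the loads of an entropy-optimal partition. Hence $M=H_0-(4\lambda/\ln2)\,\mathrm{OPT}$, and part (a) gives entropy at least $M-O(\lambda\beta^5/K)$. A suitable $K=O(\varepsilon^{-1}\log^5(2/\varepsilon))$ proves Theorem 1.

Lemma 6 gives $M\le U$, and Jensen's inequality gives $U\le H(R_m(p))$. Identity (2) also holds for the weighted sums defining $U$, whose sets have loads in $[1/8,1/2]$. Part (b) therefore gives $M\ge U-O(\lambda)$. ∎

**Proof of Corollary 4.** Lemma 6 also holds for the cost $x^q$, and the optimum is at least $m\lambda^q$. Take $\varphi(x)=x^q$ for $x\ge1/8$. Below $1/8$, take the tangent at $1/8$ plus a multiple of $(x-1/8)^2$ large enough that $\varphi(x)\ge x^q$. With the same scaling, part (a) gives additive error $O(\lambda^q\beta^5/K)$, hence relative error $O(\beta^5/(Km))$. ∎

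Sections 3 and 4 prove Proposition 7.

## 3. A mixed-integer relaxation

Put $\delta=1/K$, and let $N=2^D$ be the least power of two with $N\ge2(n+k)K$. In particular $D>b$.

Round all sizes down to multiples of $1/N$. Set aside the items that become zero, to be placed anywhere at the end. The total change of size is at most $\delta$, so the cost of any integral or fractional partition with bounded loads changes by $O(\delta)$. By (1), optimal loads are at most $1/2$, both before and after rounding. The partition we construct will also have bounded loads. We may therefore assume that all sizes are positive multiples of $1/N$.

### Trees

Define the *depth* $d_j\in\{2,\dots,D\}$ of item $j$ by $2^{-d_j-1}<a_j\le2^{-d_j}$.

A *tree* is a rooted binary tree of depth at most $D$, in which every internal node has two ordered children. Each leaf is empty or holds one item whose depth equals that of the leaf. An item may occur at several leaves.

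If $a(S)\le1/2$, then $\sum_{j\in S}2^{-d_j}\le1$. By Kraft's theorem, some tree holds exactly the items of $S$, once each. We choose it so that the root is internal and every other internal node has an item below it.

Let $[x]_i$ denote $x$ rounded down to a multiple of $\gamma_i=\delta2^{-i}/(i+1)^2$. A node at depth $i$ has a *size* $s$, the total size of the items in its subtree. It also has a *tag* $t$, equal to

- $0$ at an empty leaf;
- $[a_j]_i$ at a leaf holding item $j$;
- $[t_1+t_2]_i$ at a node whose children have tags $t_1,t_2$.

Induction from the leaves gives $s-t\le\delta2^{-i}\sum_{u\ge i}(u+1)^{-2}$, and
$$0\le t\le s\le2^{-i},\qquad s-t\le2\delta2^{-i}.\tag{3}$$

A *state* is a tuple $(i,t,s,L)$ satisfying (3), where $0\le i\le D$, $t\in\gamma_i\mathbb Z$, and $s,L\in[0,1]\cap N^{-1}\mathbb Z$. Every node of a tree has a state, with $L$ equal to the size of the root.

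The *colour* of a state is $\lfloor L/\delta\rfloor$. Its *label* is $(i,t,\lfloor L/\delta\rfloor)$. Its *remainder* is $r=L-s$.

### Pieces and the program

We cut trees into *pieces*, whose input and output *ports* carry states. There are four kinds:

| Kind | Inputs | Output |
|---|---|---|
| item $j$ | none | $(d_j,[a_j]_{d_j},a_j,L)$ |
| empty | none | $(i,0,0,L)$ |
| merge | $(i+1,t_1,s_1,L)$, $(i+1,t_2,s_2,L)$ | $(i,[t_1+t_2]_i,s_1+s_2,L)$ |
| root | $(0,t,L,L)$ | none |

A tree gives one piece for each node, plus one root piece. The number of possible pieces is polynomial in $n,k,K$.

The *type* of a piece consists of its kind and the labels of those of its ports that have depth at most $2b$. All item pieces count as one kind. Pieces with no such port have no type.

A set $\Lambda$ of labels is *admissible* if:

- it has at most $36K(i+1)^2$ labels of each depth $i$;
- for some colour $c_0$, its labels of depth greater than $2b$ are exactly those with colour $c_0$ or $c_0+1$.

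There are $O(K^2\beta^3)$ labels of depth at most $2b$, and hence $2^{O(K^2\beta^3)}$ admissible sets.

For admissible $\Lambda$, the program $P(\Lambda)$ has a weight $x_e\ge0$ for each piece $e$ whose port labels all lie in $\Lambda$. Let $B_\sigma(x)$ be the total weight of output ports with state $\sigma$, minus that of input ports with state $\sigma$, counted with multiplicity. The program minimizes
$$\operatorname{cost}(x)=\sum_{e\text{ root}}x_e\varphi(L_e)$$
subject to:

- **(P1)** For each item, its item pieces have total weight $1$.
- **(P2)** $B_\sigma(x)=0$ for every state $\sigma$.
- **(P3)** The root pieces have total weight $k$.
- **(P4)** The total weight of each type is an integer.

The feasible set is bounded, since the outputs of depth $i$ have total weight at most $k2^i$.

A merge type with output depth below $2b$ is determined by its two input labels. Every other type is determined by its kind and one label. So there are $T=O(K^2\beta^5)$ types, of which $O(K\beta^3)$ are item types.

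A rational mixed-integer linear program with $T$ integer variables can be solved exactly in time $T^{O(T)}$ times a polynomial in its size [14, 15]. All the programs $P(\Lambda)$ can therefore be solved within the time allowed in Proposition 7(a).

*Precision.* In the objective, and in the potential $Y$ below, the algorithm uses rational approximations of $\varphi$ and $\varphi'$ with error at most $c/(4N^2)$. This changes the objective by at most $\delta$. The only other places affected are Lemma 9 and (C3), where we account for it.

### Two exchange arguments

Call a finite set of pairs $(s,r)$ *antitone* if no two of them satisfy both $s<s'$ and $r<r'$. Sorting such a set by $s-r$ makes $s$ nondecreasing and $r$ nonincreasing. It therefore meets fewer than $A+A'$ boxes of any grid with $A$ columns and $A'$ rows.

**Lemma 8.** For some admissible $\Lambda$, the value of $P(\Lambda)$ is at most $\mathrm{OPT}$.

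*Proof.* Represent the bins of an optimal partition by trees as above. Their piece counts satisfy (P1)–(P4). It remains to show that their labels lie in an admissible set.

The pairs $(s,r)$ of the nodes at depth $i$ are antitone. Indeed, if $s<s'$ and $r<r'$, the two nodes lie in different bins, and swapping their item sets is a smoothing.

These pairs therefore meet at most $2K+1\le3K$ boxes of the grid with side lengths $\delta2^{-i}$ and $\delta$. Within one box, (3) allows at most $4(i+1)^2$ tags, and $L=s+r$ allows at most three colours. So at most $36K(i+1)^2$ labels of depth $i$ occur.

If a bin has a node of depth greater than $2b$, it is empty or contains an item of size at most $2^{-2b}\le\delta$. By (1), its load is within $\delta$ of the minimum load. Hence such nodes use only two consecutive colours. Including all labels of these colours gives at most $4K(i+1)^2$ labels at each depth $i>2b$. ∎

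Now fix any admissible $\Lambda$ for which $P(\Lambda)$ is feasible, and an optimal solution $x$. Discard the pieces of weight zero. Call a state *active* if it occurs at a port of a remaining piece.

**Lemma 9.** For each label, the pairs $(s,r)$ of its active states are antitone.

*Proof.* We first write $x$ as a positive combination of piece-count vectors of trees. Start from a root piece of positive weight. By (P2), each input can be supplied by a piece of positive weight, and continuing downwards builds a tree. Subtract the largest multiple of this tree that keeps all weights nonnegative. This preserves (P2) and shrinks the support. Repeat until no root weight remains. Then (P2) forces all weights to vanish, by induction on depth.

Suppose two active states with the same label have $s<s'$ and $r<r'$. They occur in two trees of the decomposition, with loads $L<L'$. Swap the two subtrees and recompute the states.

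The swapped nodes have equal depths and tags, so no tag changes. The new loads $r+s'$ and $r'+s$ lie between $L$ and $L'$, which have the same colour, so no colour changes. Thus every node keeps its label, and the combined item counts and type counts are unchanged.

Shifting a small weight from the two old trees to the two new trees is therefore feasible. Per unit weight, it lowers the cost by at least
$$2c(s'-s)(r'-r)\ge2c/N^2 .$$
The four evaluation errors total at most $c/N^2$, so this contradicts optimality. ∎

## 4. Rounding with error independent of $k$

We now turn $x$ into a partition of cost at most $\operatorname{cost}(x)+O(\beta^5\delta)$, in polynomial time.

### The potential and the cells

For each label, list its active states as $\sigma_1,\sigma_2,\dots$, with $s$ nondecreasing and $r$ nonincreasing. Define
$$Y(\sigma_1)=0,\qquad Y(\sigma_{v+1})=Y(\sigma_v)+\varphi'(L_v)(s_{v+1}-s_v).$$
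A state of depth $i$ then satisfies
$$|Y(\sigma)|=O(2^{-i}).\tag{4}$$

For each $\ell=b,\dots,D$, partition the active states **of depth at most $2\ell$** into *cells of level $\ell$*:

- At level $b$, a cell consists of all active states with a given label.
- At level $\ell>b$, a cell consists of those with a given label and given values of $\lfloor2^{\ell+i}s\rfloor$ and $\lfloor2^\ell r\rfloor$, where $i$ is the depth.

The cells have three properties.

**(C1)** A cell of level $\ell<D$ is a union of cells of level $\ell+1$. The cells of level $D$ are the individual active states.

**(C2)** There are $O((\ell+1)^32^\ell)$ cells of level $\ell$.

Indeed, within a label, $s$ varies by at most $2\delta2^{-i}$ and $r$ by at most $3\delta$. By Lemma 9, the label splits into $O(\delta2^\ell)$ cells. The set $\Lambda$ has $O(K(\ell+1)^3)$ labels of depth at most $2\ell$.

**(C3)** If $\sigma,\sigma'$ have depth $i$ and lie in one cell of level $\ell$, then
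$$|s'-s|\le2^{1-\ell-i},\qquad|L'-L|\le2^{1-\ell},$$
$$Y(\sigma')-Y(\sigma)=\varphi'(L)(s'-s)+O(2^{-\ell}|s'-s|).$$

The first two bounds follow from the definitions and (3). For the third, note that a cell is an interval of the ordered list. Every slope used between $\sigma$ and $\sigma'$ is therefore $\varphi'(L)+O(2^{-\ell})$, including evaluation error, and the increments of $s$ all have the same sign.

### Making the weights integral

For a cell $Q$, put $B_Q=\sum_{\sigma\in Q}B_\sigma$. Define the linear function
$$\Psi(y)=\operatorname{cost}(y)+\sum_\sigma Y(\sigma)B_\sigma(y).$$
By (P2), $\Psi(x)=\operatorname{cost}(x)$.

**Lemma 10.** In polynomial time one can find an integer vector $z\ge0$, supported on the remaining pieces, such that:

1. $z$ satisfies (P1) and (P3), and $\Psi(z)\le\operatorname{cost}(x)$;
2. $B_Q(z)=0$ for every cell $Q$ of level $b$;
3. for $b<\ell\le D$, we have $\sum_{Q\text{ of level }\ell}|B_Q(z)|\le F_\ell$, where $F_\ell=O((\ell+1)^32^\ell)$.

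*Proof.* Set $x^{D+1}=x$. For $\ell=D,\dots,b+1$, let $x^\ell$ be a vertex minimizing $\Psi$ over the polytope defined by:

- $\lfloor x^{\ell+1}\rfloor\le y\le\lceil x^{\ell+1}\rceil$, coordinatewise;
- (P1), and every type total equal to its value in $x$;
- $B_Q(y)=0$ for all cells $Q$ of level $\ell$.

By (C1), $x^{\ell+1}$ is feasible, so $\Psi$ never increases.

Suppose $x^\ell$ has $F$ nonintegral coordinates. Since it is a vertex, at least $F$ of the equations involve these coordinates. The equations (P1) and the equations for non-item types have pairwise disjoint supports, coefficients in $\{0,1\}$ and integer right-hand sides. Each of them involves either no nonintegral coordinate or at least two, so they account for at most $F/2$ equations. The other equations are those for item types and cells. By (C2),
$$F\le F/2+O(K\beta^3)+O((\ell+1)^32^\ell).$$
Hence $F=O((\ell+1)^32^\ell)$.

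Obtain $z$ from $x^{b+1}$ by one more such step, omitting the cell equations. Each variable now occurs in at most one equation (P1) and at most one type equation. The matrix is a submatrix of a bipartite incidence matrix, so it is totally unimodular, and the vertex $z$ is integral.

The type totals determine the total root weight and the balance of every label of depth at most $2b$. This proves statements 1 and 2.

After step $\ell$, only the $F$ nonintegral coordinates of $x^\ell$ can change, each by at most $1$ in total. A piece has at most three ports, so the sum in statement 3 is at most $3F$. ∎

### Assembling the pieces

Take $z_e$ copies of each piece $e$. Initially all ports are *free*. For $\ell=D,D-1,\dots,b$, in each cell of level $\ell$, pair free outputs with free inputs for as long as possible. Call these pairs *links of level $\ell$*.

By (C1), any earlier link with one end in a cell $Q$ of level $\ell$ has both ends in $Q$. So exactly $|B_Q(z)|$ ports of $Q$ are free after round $\ell$. This has two consequences.

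First,
$$\text{for }\ell<D\text{ there are at most }F_{\ell+1}\text{ links of level }\ell.\tag{5}$$

Second, at the end no port of depth at most $2b$ is free, and for $\ell>b$ at most $F_\ell$ ports of depth $2\ell-1$ or $2\ell$ are free. Therefore
$$\sum_{\text{free ports}}2^{-\text{depth}}\le\sum_{\ell>b}F_\ell\,2^{1-2\ell}=O(\beta^3\delta).\tag{6}$$

The linked pieces form a forest containing every item exactly once. Exactly $k$ components contain a root piece, and these will be our bins. Every other component, called an *orphan*, has a free output at its top.

For a link $g$ joining an output with state $\sigma'$ to an input with state $\sigma$, put
$$\Delta_g=s'-s,\qquad Y_g=Y(\sigma')-Y(\sigma).$$
Every port is linked or free. So (4) and (6) give
$$\operatorname{cost}(z)+\sum_gY_g=\Psi(z)+O(\beta^3\delta).\tag{7}$$

**Orphans.** Consider an orphan whose top port has depth $i$. Its items have total size at most $2^{-i}$. It has at most $2^{u-i}$ links of depth $u$. Each has level at least $u/2$, so (C3) gives $|Y_g|=O(2^{-3u/2})$. The orphan's links thus contribute $O(2^{-i})$ in absolute value to (7).

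By (6), equation (7) remains valid when its sum is restricted to links in the $k$ bins. Also by (6), the items in all orphans have total size $O(\beta^3\delta)$.

**Bins.** Consider a bin whose root piece has load coordinate $L$. Let $A\le1$ be the total size of its actual items. Let $E$ be the sum of the size coordinates of its free inputs, and let $\Delta=\sum_g\Delta_g$ over its links. Summing output size minus input sizes over its pieces gives
$$A=L+\Delta-E.$$

Let $\ell$ be the least level of a link in the bin. If $\ell=D$, all its links join identical states. Then every $\Delta_g$ and $Y_g$ is zero, and $\varphi(A)\le\varphi(L)+O(E)$.

Suppose $\ell<D$. A link of depth $u$ in the bin has level at least $\max(\ell,u/2)$. Put
$$w=\sum_{u\ge0}2^{1-\max(\ell,u/2)}=O((\ell+1)2^{-\ell}).$$
The bin has at most $2^u$ links of depth $u$, so (C3) gives $\sum_g|\Delta_g|\le w$.

A path from the root crosses at most one link of each depth, and all ports of a piece have the same load coordinate. By (C3), every load coordinate in the bin is therefore within $w$ of $L$. The last part of (C3) now gives
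$$\sum_gY_g=\varphi'(L)\Delta+O(w^2).$$
Since $0\le L+\Delta=O(1)$, Taylor's theorem yields
$$\varphi(A)\le\varphi(L+\Delta)+O(E)\le\varphi(L)+\sum_gY_g+O\big((\ell+1)^24^{-\ell}\big)+O(E).\tag{8}$$

**Total cost.** By (5), at most $F_{\ell+1}$ bins have least level $\ell<D$. By (6), the quantities $E$ sum to $O(\beta^3\delta)$. Summing over the bins and using (7) and (8),
$$\sum_{\text{bins}}\varphi(A)\le\Psi(z)+O(\beta^3\delta)+O\Big(\sum_{\ell\ge b}(\ell+1)^52^{-\ell}\Big)\le\operatorname{cost}(x)+O(\beta^5\delta).$$
Finally, put all orphan items into the first bin. Its load stays bounded because $\beta^3\delta=O(1)$, so this costs a further $O(\beta^3\delta)$. This completes the rounding.

### Proof of Proposition 7

(a) Solve $P(\Lambda)$ for every admissible $\Lambda$, and round an optimal solution of least value. By Lemma 8, the resulting partition has cost at most $\mathrm{OPT}+O(\beta^5\delta)$.

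(b) Take $b=0$, so that $\delta=1$. There are only two colours, and the set $\Lambda$ of all labels is admissible. Give the tree of each set $S$ the weight $x_S$. The resulting piece weights satisfy (P1)–(P3).

Each of these trees has load at most $1/2$, so its top node has label $(0,0,0)$. Its only typed pieces are its root piece and its top merge. Thus exactly two types occur, each with total weight $k$, and (P4) holds. The value of $P(\Lambda)$ is therefore at most $\sum_Sx_S\varphi(a(S))$. Rounding an optimal solution loses $O(1)$. ∎

## 5. Proof of Theorem 3

We pad the reduction used in the journal version of [1]. An instance of 3-Partition consists of $3\kappa$ integers in $(B/4,B/2)$ with sum $\kappa B$. It asks whether they can be split into $\kappa$ groups of sum $B$. The problem is strongly NP-complete [16]. Hence a 3-SAT formula of length $\nu$ reduces in polynomial time to an instance with $\kappa,B\le\nu^{c_1}$, for some constant $c_1$.

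For any $m\ge\max(\kappa,2)$, add $m-\kappa$ copies of the integer $B$ and divide all the numbers by $mB$. For the resulting distribution, some $f(X)$ is uniform on $m$ values if and only if the instance is solvable.

Let $\psi(x)=x\ln x-x+1$. Then $\psi\ge0$, and $\psi(x)\ge(1-x)^2/2$ on $[0,1]$. If $f(X)$ is not uniform, one of its integer class weights $L_i$ is at most $B-1$, so
$$\log m-H(f(X))=\frac1{m\ln2}\sum_i\psi(L_i/B)>\frac1{2B^2m}.$$
An algorithm with error at most $1/(2B^2m)$ must therefore return a uniform $f(X)$ whenever one exists.

For the first claim, take $m=\max(\kappa,\lceil(2B^2)^{1/\gamma}\rceil)$, which is polynomial in $\nu$.

For the second, take $m=\max(\kappa,2^{\lceil\sqrt\nu\rceil})$ and $C'=4c_1+2$. Then $\log^{C'}m\ge2B^2$ for $\nu\ge2$. A polynomial-time algorithm with the stated error would decide 3-SAT in time $2^{O(\sqrt\nu)}$. By the sparsification lemma, this contradicts ETH [17]. ∎

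## 6. Proof of Theorem 5

We use two results of [1].

- Its Theorem 2: a distribution on $d$ points whose largest-to-smallest ratio is at most $\rho$ has entropy at least $\log d-(\xi-1-\ln\xi)/\ln2$, where $\xi=\rho\ln\rho/(\rho-1)$. For $\rho=3/2$ the loss is less than $0.0296$.
- Its Lemma 2: every distribution on $m$ points that majorizes $p$ also majorizes $R_m(p)$.

**Construction.** Process the atoms in nonincreasing order, placing each in a currently lightest class. This defines $f$. Let $v_i$ be the final class masses, and let $\mu=\min_iv_i$. Every atom is placed in a class of current mass at most $\mu$.

Call an atom *big* if it exceeds $\mu/2$, and let $g_i$ be the mass of the big atoms in class $i$. Then
$$\max(g_i,\mu)\le v_i\le\max(g_i,3\mu/2).$$
So there is $\tau\in[\mu,3\mu/2]$ for which $W_i=\max(g_i,\tau)$ defines a probability distribution. Sorting and a heap give the stated running time.

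**The outer inequalities.** Let $J=\{i:g_i\le3\mu/2\}$. Outside $J$ we have $v_i=W_i$. On $J$, the two vectors have the same total mass, and $v_i\in[\mu,3\mu/2]$. The first quoted result, applied to the normalized restriction of $v$ to $J$, gives $H(W)-H(v)\le0.0296$.

Number the classes so that class $i$ contains atom $i$, for $i\le m$. Then $W_i\ge p_i$, so $W$ majorizes $p$. The second quoted result and Schur concavity give $H(W)\le H(R_m(p))$.

**The inequality $M\le H(W)$.** Define
$$G(x)=\max_{y\ge x}\big(\eta(y)-\eta'(\tau)y\big).$$
The maximum is attained at $y=\max(x,\tau)$, and $G$ is concave. A partition whose classes contain big mass $g_i'$ has entropy at most $\eta'(\tau)+\sum_iG(g_i')$, while $H(W)=\eta'(\tau)+\sum_iG(g_i)$. It suffices to show that the greedy placement of the big atoms maximizes $\sum_iG(g_i')$.

Among maximizing placements, choose one minimizing $\sum_i(g_i')^2$. It admits no smoothing.

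Give *score* 2 to atoms exceeding $\mu$, and score 1 to the other big atoms. A set of big atoms has mass greater than $\mu$ exactly when its score is at least 2. Each greedy class therefore has score at most 2, and the total score is at most $2m$.

If a class of the chosen placement had score at least 3, another would have score at most 1. Moving the smallest atom of the first class to the second would be a smoothing. So every class contains at most two big atoms.

Pad each class to two atoms with zeros. No two classes $\{s,r\}$ and $\{s',r'\}$ have $s<s'$ and $r<r'$, since a swap would be a smoothing. Hence some class pairs a largest value with a smallest value. By induction, the placement pairs the $j$-th largest value with the $j$-th smallest, for every $j$.

The greedy rule produces the same masses. It puts the first $m$ atoms in different classes, and adds each later big atom to the lightest class holding a single atom. ∎
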